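# Randomized Online Joint Replenishment with Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the online joint replenishment problem, requests for items arrive over time and accumulate waiting costs until they are served. A service pays a fixed joint cost plus a separate cost for each item it contains. The best published algorithm, due to Buchbinder, Kimbrel, Levi, Makarychev and Sviridenko [SODA 2008], is 3-competitive, and no deterministic algorithm has a ratio below 2.754.

We show that randomization breaks this barrier. We give a randomized algorithm with competitive ratio $(3+\sqrt5)/2<2.619$ for arbitrary continuous waiting costs. It builds on the method of Bienkowski, Böhm, Byrka and Marcinkowski [APPROX 2022] for facility location with delay, in which budgets grow at a tunable multiple of the waiting cost and are compared with one star of the optimal solution at a time. We also prove that no randomized algorithm has a ratio below 1.93. Finally, for aggregation on a line, we reduce the randomized upper bound from $e+1\approx3.718$ to $3.249$.

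## 1 Introduction

The joint replenishment problem (JRP) is a basic model of inventory theory. A supplier ships items of several types. Each shipment has a fixed cost, and each type included in it adds a cost that does not depend on the quantity. Combining orders saves shipping costs but makes customers wait. The offline problem is NP-hard and admits constant-factor approximations [5, 15].

In the online scenario, orders are revealed over time, and an algorithm decides when and what to ship without knowing the future ones. A randomized algorithm is *$R$-competitive* if, on every input fixed in advance, its expected cost is at most $R$ times the optimal offline cost.

**A single item.** This case is the TCP acknowledgement problem, and it is fully understood. The optimal ratio is 2 for deterministic algorithms [11] and $e/(e-1)\approx1.582$ for randomized ones [13, 18].

**Many items.** Brito et al. [7] gave a 5-competitive algorithm. Buchbinder et al. [9] improved the ratio to 3 and proved a deterministic lower bound of 2.64. Bienkowski et al. [5] raised this bound to 2.754, already for linear waiting costs. To our knowledge, no randomized algorithm with a ratio below 3 has been published, and it was open whether randomization helps at all.

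### 1.1 Our Results and Techniques

Our main result answers this question.

**Theorem 1.** *There is a randomized online algorithm for JRP with competitive ratio $(3+\sqrt5)/2<2.619$.*

By the lower bound of [5], this ratio is strictly smaller than that of every deterministic algorithm.

Our starting point is the work of Bienkowski, Böhm, Byrka and Marcinkowski [4] on facility location with delay, which extends the dual fitting of Jain et al. [12]. They give each client a budget equal to $\gamma$ times its waiting cost and pay for all actions from these budgets. They then bound the budgets within a single star of the optimal solution, and only at the end optimize $\gamma$. We follow this plan, with one shipment of the optimum playing the role of a star. Our bounds on a star do not depend on its number of requests, so the factor-revealing program can be solved by hand.

The difficulty in JRP is that some items must be served before their requests have paid for them. A request that arrives just after such a service misses it. In a randomized algorithm, whether this happens depends on the random choices. If the missed requests influence later service times, those times are no longer uniformly spread.

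We avoid this dependence by making the budgets deterministic. Their sum is a clock, and services take place on a randomly shifted unit grid of this clock. A budget counts towards its own item only after the clock has advanced by one unit since the request arrived. By then a service has taken place for every shift. Each service spreads one unit of money over the items, according to a forecast of their budgets. The main technical step (Lemma 6) shows that this forecast remains sufficient until the next service, whatever arrives in the meantime.

Our second result shows that JRP is harder than its single-item case also for randomized algorithms.

**Theorem 2.** *No randomized online algorithm for JRP has a competitive ratio below $1.93$, even if an additive constant is allowed.*

The same star-by-star accounting applies to aggregation on a line, defined in Section 5. For that problem, Lu et al. [16] recently gave an $(e+1)$-competitive randomized algorithm and a lower bound of $e$, and asked for the gap to be closed. We remove almost half of it.

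**Theorem 3.** *There is a randomized online algorithm for aggregation on a line with competitive ratio $1/(1-e^{-1/e})<3.249$.*

We do not determine the exact randomized ratio of either problem.

### 1.2 Related work

JRP and aggregation on a line are special cases of multi-level aggregation [3], on trees of depth two and on paths, respectively. Turoczy and Lin [19] give a recent overview. For trees of depth $D$, Ahmadian et al. [1] obtained the ratio $2D$ by dual fitting. On a line, the published deterministic bounds are 4 from below [3] and 5 from above [6]. For JRP with deadlines, the optimal deterministic ratio is 2 [5]. Variants with holding costs are studied in [2, 17].

**Ideas taken from earlier work.** Buchbinder et al. [9] choose additional items by simulating the future growth of dual variables, spending at most the joint cost on them. Levi et al. [15] round an offline fractional solution with one random shift for the shipments and one for each item. The clock used in Section 5 is that of the primal-dual TCP algorithm of Buchbinder et al. [8], with a different constant. The random geometric scales there are standard in online bidding [10]. Our lower bound combines the single-phase games of [5, 9] with a random stopping time, as in Seiden's bound [18].

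### 1.3 Remark about Knowing the Waiting Costs

As in [9], the waiting cost function of a request is revealed when the request arrives. For linear waiting costs this holds automatically. For general costs it is necessary, since otherwise the competitive ratio grows with the number of items [14]. The algorithm of Theorem 3 does not need this assumption.

### 1.4 Preliminaries

Each item $i$ has a weight $w_i\ge0$, and we write $w(S)=\sum_{i\in S}w_i$. The joint cost is normalized to 1.

The input is a finite set of requests. A request $r$ specifies an item, an arrival time $a_r$, and a *waiting cost function* $h_r$. This function is continuous, nondecreasing and unbounded, and it is zero up to time $a_r$.

A *service* of a set $S$ at time $t$ costs $1+w(S)$. It serves all pending requests for items of $S$, and each such request $r$ pays $h_r(t)$. All requests must be served. The goal is to minimize the sum of service and waiting costs.

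We write $z^+=\max\{z,0\}$. All integrals are Stieltjes integrals with respect to continuous nondecreasing functions.

## 2 Algorithm for Joint Replenishment

The algorithm has a parameter $\gamma>0$, chosen in Section 3. We first describe its two ingredients.

**Budgets and clocks.** A request $r$ is *young* during $[a_r,m_r)$, *mature* during $[m_r,e_r)$, and *retired* from time $e_r$ on. The times $m_r$ and $e_r$ are defined below. The *budget* of $r$ is
$$b_r(t)=\gamma\cdot h_r(\min\{t,e_r\}).$$
It grows until retirement, even if $r$ has already been served. The *global clock* and the *clock of item $i$* are
$$X(t)=\sum_r b_r(t),\qquad x_i(t)=\sum_{r\text{ for item }i:\ m_r\le t}\bigl(b_r(t)-b_r(m_r)\bigr).$$
Thus, only mature requests advance an item clock. For a request $r$ for item $i$:

- $m_r$ is the first time at which $X$ reaches $X(a_r)+1$;
- $e_r$ is the first time, not before $m_r$, at which $x_i$ reaches $x_i(m_r)+w_i$.

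There are finitely many changes of status, and between them the clocks follow fixed sums of continuous functions. Hence the clocks are well defined and continuous, and they can be maintained online. Every request eventually retires, because $h_r$ is unbounded. All these quantities depend on the input alone.

**Forecasts.** A *forecast made at time $t$* involves the requests that are young or mature at $t$. Such a request $r$ for item $i$ receives the *quota*
$$n_r=\begin{cases}w_i&\text{if $r$ is young at }t,\\ w_i-\bigl(x_i(t)-x_i(m_r)\bigr)&\text{if $r$ is mature at }t.\end{cases}$$

For each item $i$, the forecast is a continuous nondecreasing function $v_i$ on $[t,\infty)$ with $v_i(t)=0$. We say that $r$ *feeds* $v_i$ at time $\tau$ if $v_i(\tau)<n_r$. The function $v_i$ grows by $\gamma$ times the growth of the total waiting cost of the requests that feed it. Each request eventually stops feeding, and $v_i\le w_i$ at all times.

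Let $t^+$ be the first time at which $\sum_i v_i$ reaches 1 or no request is feeding any more. The *share* of item $i$ is $q_i=v_i(t^+)$. Therefore,
$$q_i\le w_i\qquad\text{and}\qquad\sum_i q_i\le1.\tag{1}$$

**Algorithm 1.** Choose $\theta$, and a number $\theta_i$ for each item $i$, independently and uniformly from $(0,1]$. Each item has an *account* $\Pi_i$, initially zero.

For $k=0,1,\dots$, the *tick* $t_k$ is the first time at which $X$ reaches $\theta+k$. At each tick, after processing all arrivals and changes of status at that time, do the following.

(a) Make a forecast and compute the shares $q_i$.

(b) Serve all items of weight zero, together with each item $i$ of positive weight for which $(\Pi_i,\Pi_i+q_i]$ contains a point of $w_i\cdot(\theta_i+\mathbb Z)$.

(c) Increase each account $\Pi_i$ by $q_i$.

If $X$ never reaches $\theta+k$, we set $t_k=\infty$. The *round* of a tick $t_k$ is the time interval from $t_k$ to $t_{k+1}$. For a fixed input, the ticks, forecasts and accounts depend on $\theta$ but not on the numbers $\theta_i$.

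### 2.1 Basic observations

The budgets pay for the services.

**Observation 4.** *The expected service cost of Algorithm 1 is at most $2\sum_r b_r(e_r)$.*

*Proof.* Fix $\theta$. At a given tick, an item of positive weight is served with probability $q_i/w_i$. By (1), the expected cost of this tick is $1+\sum_iq_i\le2$. The expected number of ticks equals the final value of $X$, which is $\sum_r b_r(e_r)$. ∎

We will compare forecasts with clocks using the following fact.

**Observation 5.** *Let $f$ and $g$ be continuous on $[t,\tau]$, with $f(t)\le g(t)$. Suppose that $f$ grows by no more than $g$ over every open subinterval on which $f>g$. Then $f(\tau)\le g(\tau)$.*

*Proof.* Suppose not, and let $\sigma<\tau$ be the last time with $f(\sigma)\le g(\sigma)$. Then $f>g$ on $(\sigma,\tau)$, so $f(\tau)-f(\sigma)\le g(\tau)-g(\sigma)$. This gives $f(\tau)\le g(\tau)$, a contradiction. ∎

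### 2.2 Coverage

A forecast ignores future arrivals. Nevertheless, throughout its round it keeps up with the item clock and stays within the share.

**Lemma 6.** *Consider the forecast made at a tick $t$. For every item $i$ and every time $\tau$ in the round of $t$,*
$$\min\{w_i,\ x_i(\tau)-x_i(t)\}\ \le\ v_i(\tau)\ \le\ q_i .$$

*Proof.* Write $\Delta(u)=x_i(u)-x_i(t)$. A request that is mature at $t$ retires exactly when $\Delta$ reaches its quota. A request that is young at $t$ cannot retire before $\Delta$ reaches its quota $w_i$.

For the first inequality, we apply Observation 5 to $f=\min\{w_i,\Delta\}$ and $g=v_i$. Take $u\in(t,\tau)$ with $f(u)>v_i(u)$, and let $r$ be a request for item $i$ that is mature at $u$. As $u$ precedes the next tick,
$$X(a_r)+1\le X(u)<X(t)+1.$$
So $r$ arrived before $t$, and it is involved in the forecast. There are two cases.

- If $r$ was young at $t$, then $v_i(u)<w_i=n_r$.
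- If $r$ was mature at $t$, then $v_i(u)<\Delta(u)<n_r$, because $r$ is not retired at $u$.

In both cases $r$ feeds $v_i$ at $u$. Hence, wherever $f>v_i$, every request that advances $x_i$ advances $v_i$ by the same amount. The first inequality follows.

For the second inequality, let $A_i(u)$ be the total growth during $[t,u]$ of the budgets of all requests for item $i$. Clearly, $A_i\ge\Delta$. Suppose that $v_i(u)>A_i(u)$ and that $r$ feeds $v_i$ at $u$. Then $\Delta(u)<v_i(u)<n_r$, so $r$ is not retired and also advances $A_i$. Observation 5 now gives $v_i(\tau)\le A_i(\tau)$. Summing over the items,
$$\sum_i v_i(\tau)\le X(\tau)-X(t)\le1.\tag{2}$$

If $\tau\le t^+$, then $v_i(\tau)\le q_i$ by monotonicity. If $\tau>t^+$, then either nothing feeds the forecast after $t^+$, or $\sum_iv_i(t^+)=1$. In the latter case, (2) and monotonicity show that no $v_i$ grows during $[t^+,\tau]$. In both cases $v_i(\tau)=q_i$. ∎

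Next, we join the forecasts of consecutive rounds. Let $v_i^k$ be the forecast made at $t_k$, and define
$$c_i(\tau)=\sum_{k:\ t_k\le\tau}v_i^k\bigl(\min\{\tau,t_{k+1}\}\bigr).$$
This function is continuous and nondecreasing, and it does not depend on $\theta_i$.

Let $f_r$ be the first tick at or after $a_r$. The interval $(X(a_r),X(a_r)+1]$ contains a number $\theta+k$ with $k\ge0$, and hence
$$f_r\le m_r.\tag{3}$$
For a request $r$ for item $i$ and a time $\tau\ge f_r$, we define the *coverage* of $r$ as
$$C_r(\tau)=c_i(\tau)-c_i(f_r).$$

**Lemma 7.** *Fix $\theta$, a request $r$ for an item $i$ with $w_i>0$, and a time $\tau\ge f_r$.*

*(a) The probability that $r$ is still pending after time $\tau$ is at most $(1-C_r(\tau)/w_i)^+$. If $C_r(\tau)\ge w_i$, then $r$ is served by time $\tau$ for every value of $\theta_i$.*

*(b) $C_r(\tau)\ge\min\{w_i,\ x_i(\tau)-x_i(f_r)\}$.*

*(c) If $C_r(\tau)<w_i$, then at time $\tau$ the request $r$ feeds the most recent forecast.*

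*Proof.* (a) By the second inequality of Lemma 6, the ticks in $[f_r,\tau]$ increase $\Pi_i$ by a total of $L\ge C_r(\tau)$. The account thus sweeps a half-open interval of length $L$ that does not depend on $\theta_i$. The request is served if this interval meets $w_i\cdot(\theta_i+\mathbb Z)$. This has probability $L/w_i$ if $L<w_i$, and it always happens if $L\ge w_i$.

(b) Sum the first inequality of Lemma 6 over the rounds between $f_r$ and $\tau$, and use the subadditivity of $z\mapsto\min\{w_i,z\}$.

(c) Let $t$ be the last tick not later than $\tau$, and let $v_i$ be its forecast. Then $t\ge f_r$ and $v_i(\tau)=C_r(\tau)-C_r(t)$.

If $r$ is young at $t$, then $v_i(\tau)<w_i=n_r$, as required. Otherwise $m_r\le t$. Since $C_r(t)<w_i$, part (b) and (3) give
$$x_i(t)-x_i(m_r)\le x_i(t)-x_i(f_r)\le C_r(t)<w_i.$$
Therefore $r$ is mature at $t$, and $v_i(\tau)<w_i-C_r(t)\le n_r$. ∎

**Corollary 8.** *For all random choices, every request $r$ is served by time $e_r$.*

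*Proof.* If the item of $r$ has weight zero, then $r$ is served at $f_r\le m_r=e_r$. Otherwise, (3) gives $x_i(e_r)-x_i(f_r)\ge w_i$, and the claim follows from parts (b) and (a) of Lemma 7. ∎

## 3 Competitive Analysis via Dual Fitting

Let $D_r$ be the waiting cost that $r$ pays in Algorithm 1, and set
$$\alpha_r=2\,b_r(e_r)+\mathbb E[D_r].$$
By Observation 4, the expected total cost of the algorithm is at most $\sum_r\alpha_r$.

An optimal solution splits into *stars*. A star consists of a service of a set $S$ at a time $s$, together with the set $Q$ of requests that it serves. Its cost is $B+W$, where
$$B=1+w(S)\qquad\text{and}\qquad W=\sum_{r\in Q}h_r(s).$$
The stars do not depend on the random choices of the algorithm. We fix one of them, and let $Q_i$ be the set of its requests for item $i$.

Up to time $s$, the requests of $Q$ collect a budget of at most $\gamma W$ and a waiting cost of at most $W$. The next two lemmas bound what they collect afterwards.

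**Lemma 9.** $\sum_{r\in Q}b_r(e_r)\le\gamma W+B$.

*Proof.* Let $T$ be the first time at which $X$ reaches $X(s)+1$, or $T=\infty$ if there is none. Between $s$ and $T$, all budgets together grow by at most 1.

Suppose that $T$ is finite. Every $r\in Q$ arrived by time $s$, so $m_r\le T$. Hence all later growth of the budgets in $Q_i$ is counted in $x_i$. Moreover, all requests of $Q_i$ are retired once $x_i$ reaches $x_i(T)+w_i$. So their budgets grow by at most $w_i$ after $T$. Summing over $i\in S$ completes the proof. ∎

**Lemma 10.** $\sum_{r\in Q}\mathbb E[D_r]\le W+B/(2\gamma)$.

*Proof.* It suffices to bound the expected waiting cost incurred after $s$ by $B/(2\gamma)$.

Let $X(s)+\eta$ be the smallest number of the form $\theta+k$ that exceeds $X(s)$. Since $X(s)$ is deterministic, $\eta$ is uniform on $(0,1]$. Let $t^*>s$ be the corresponding tick, with $t^*=\infty$ if it never occurs.

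*Waiting between $s$ and $t^*$.* By Corollary 8, a pending request is not retired. Each unit of its waiting cost therefore advances $X$ by $\gamma$. So the waiting cost in this period is at most $\eta/\gamma$, and its expectation is at most $1/(2\gamma)$.

*Waiting after $t^*$.* Fix $\theta$ such that $t^*$ is finite, and fix $i\in S$. If $w_i=0$, all of $Q_i$ is served by time $t^*$. Assume $w_i>0$, and let $c(\tau)=c_i(\tau)-c_i(t^*)$.

Each $r\in Q_i$ has $f_r\le t^*$, so $C_r(\tau)\ge c(\tau)$ for $\tau\ge t^*$. Let $I_r(\tau)$ be 1 if $r$ feeds the most recent forecast at time $\tau$, and 0 otherwise. By parts (a) and (c) of Lemma 7,
$$\Pr[\,r\text{ is pending after }\tau\mid\theta\,]\le\Bigl(1-\frac{c(\tau)}{w_i}\Bigr)^{+}I_r(\tau).$$
By the definition of a forecast, $\gamma\sum_{r\in Q_i}I_r\,dh_r\le dc$. Given $\theta$, the expected waiting cost of $Q_i$ after $t^*$ is therefore at most
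$$\sum_{r\in Q_i}\int_{t^*}^\infty\Bigl(1-\frac{c}{w_i}\Bigr)^{+}I_r\,dh_r
\ \le\ \frac1\gamma\int_{t^*}^\infty\Bigl(1-\frac{c}{w_i}\Bigr)^{+}dc
\ \le\ \frac1\gamma\int_0^{w_i}\Bigl(1-\frac z{w_i}\Bigr)dz
\ =\ \frac{w_i}{2\gamma}.$$

The two periods together contribute at most $(1+w(S))/(2\gamma)$. ∎

### 3.1 Bounding the ratio

*Proof of Theorem 1.* Algorithm 1 serves all requests by Corollary 8. By Lemmas 9 and 10, every star satisfies
$$\sum_{r\in Q}\alpha_r\le\Bigl(2+\frac1{2\gamma}\Bigr)B+(1+2\gamma)\,W.$$
The stars partition the requests, and their costs sum to the optimal cost. Hence the competitive ratio is at most the value of the factor-revealing program
$$\max_{B\ge1,\ W\ge0}\ \frac{\bigl(2+\frac1{2\gamma}\bigr)B+(1+2\gamma)W}{B+W}\ \le\ \max\Bigl\{2+\frac1{2\gamma},\ 1+2\gamma\Bigr\}.$$
Let $\varphi=(1+\sqrt5)/2$ and choose $\gamma=\varphi/2$. Since $1/\varphi=\varphi-1$, both terms equal $1+\varphi=(3+\sqrt5)/2$. ∎

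## 4 Computation of the lower bound

We first analyze a single phase of random length and then concatenate many phases. We use the constants
$$\mu=0.58,\qquad\lambda=4/3,\qquad V=2.71,$$
and the function
$$G(u)=\begin{cases}e^{-\mu u}&\text{for }0\le u\le1,\\ e^{-\mu-\lambda(u-1)}&\text{for }u\ge1.\end{cases}$$

Fix a small $\varepsilon>0$ and a large integer $N$. Let $\xi=G(1+N\varepsilon)$ and $M=3/\xi$. There are items $0,1,\dots,N$, with $w_0=0$ and $w_j=\varepsilon$ for $j\ge1$. At time 0, one request arrives for each item, with the waiting costs
$$h_0(u)=\min\{u,1\}+\frac M\varepsilon(u-1)^+,\qquad h_j(u)=\frac M\varepsilon\bigl(u-1-(j-1)\varepsilon\bigr)^+\quad(j\ge1).$$

Draw $U_0$ with $\Pr[U_0>u]=G(u)$. The *length* of the phase is
$$U=\begin{cases}U_0&\text{if }U_0\le1,\\ 1+\varepsilon\cdot\min\{N,\lceil(U_0-1)/\varepsilon\rceil\}&\text{otherwise.}\end{cases}$$
For $1\le j\le N$, we then have
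$$\Pr[U\ge1+j\varepsilon]=G\bigl(1+(j-1)\varepsilon\bigr).\tag{4}$$
The *cost in the phase* consists of the services before time $U$ and the waiting costs accrued up to time $U$.

An offline solution can achieve cost $U$ in the phase. If $U\le1$, it does nothing. If $U=1+j\varepsilon$, it serves the items $0,\dots,j$ at time 0. As $U\le U_0+\varepsilon$,
$$\mathbb E[U]\le\frac{1-e^{-\mu}}\mu+\frac{e^{-\mu}}\lambda+\varepsilon<1.17873+\varepsilon.\tag{5}$$

**Lemma 11.** *Every schedule chosen independently of $U$ has expected cost at least $2.275-V\xi$ in the phase.*

*Proof.* We start with an auxiliary inequality. For $A>0$ and every real $z$,
$$1+z+Ae^{-\lambda z}\ \ge\ 1+\frac{1+\ln(\lambda A)}\lambda\ \ge\ V+\frac{\ln(A/V)}\lambda.\tag{6}$$
The first step minimizes over $z$. The second holds because $1+(1+\ln(\lambda V))/\lambda=2.713\ldots\ge V$. For $A=V$, we obtain
$$1+z\ge V(1-e^{-\lambda z}).\tag{7}$$

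Suppose that item 0 is not served before time $1+\varepsilon$, or that some item $j\ge1$ is not served before time $1+j\varepsilon$. By (4), the expected waiting cost is then at least $M\xi=3$, and we are done. So assume that neither happens.

Let $z_k$ be the total weight of the distinct items contained in the first $k$ services. If $z_k=(j-1)\varepsilon<N\varepsilon$, one of the items $1,\dots,j$ is still missing. Service $k+1$ therefore takes place before time $1+j\varepsilon$. By (4), it falls within the phase with probability at least $G(1+z_k)$. By (7), its expected cost is at least
$$G(1+z_k)\,(1+z_{k+1}-z_k)\ \ge\ V\bigl(G(1+z_k)-G(1+z_{k+1})\bigr).$$
These terms telescope, so the services after the first cost at least $V\,G(1+z_1)-V\xi$ in expectation.

Let $\sigma$ be the smaller of 1 and the time of the first service. This service falls within the phase with probability at least $G(\sigma)$. The request for item 0 pays at least $\int_0^\sigma G(u)\,du$ in expectation. Thus the expected cost, increased by $V\xi$, is at least
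$$\frac{1-e^{-\mu\sigma}}\mu+e^{-\mu\sigma}\Bigl(1+z_1+Ve^{-\mu(1-\sigma)}e^{-\lambda z_1}\Bigr).$$
By (6) with $A=Ve^{-\mu(1-\sigma)}$, this is at least
$$F(\sigma)=\frac{1-e^{-\mu\sigma}}\mu+e^{-\mu\sigma}\Bigl(V-\frac{\mu(1-\sigma)}\lambda\Bigr).$$

The expression $e^{\mu\sigma}F'(\sigma)=1-\mu V+\mu/\lambda+\mu^2(1-\sigma)/\lambda$ decreases in $\sigma$. Hence $F$ attains its minimum over $[0,1]$ at an endpoint. Finally, $F(0)=2.275$ and $F(1)=2.276\ldots$ ∎

*Proof of Theorem 2.* We concatenate $K$ phases with independent lengths. Each phase starts when the previous one ends. In phase $k$, one unit of phase time lasts $\delta^k$ units of real time, where $0<\delta\le1/2$.

All phases after the $k$-th together last at most $2(1+N\varepsilon)\delta$ in the units of phase $k$. The waiting cost functions have bounded slopes. We can thus choose $\delta$, independently of $K$, so that the requests of a phase accrue a total waiting cost of at most $\varepsilon$ during all later phases.

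Consider the offline solution that follows the strategy above in each phase and serves all items at the very end. By (5), its expected cost is at most
$$K(1.17873+2\varepsilon)+1+N\varepsilon.$$

Now take a deterministic online algorithm, and condition on the lengths of the phases before the $k$-th. Until phase $k$ ends, the algorithm follows a schedule that is independent of the length of this phase. We charge to phase $k$ the services made during it and the waiting cost that its own requests accrue during it. These charges are disjoint for different phases. By Lemma 11, the expected total cost is at least $K(2.275-V\xi)$.

By averaging, the same bound holds for a randomized algorithm. We let $K\to\infty$, then $N\to\infty$ (so that $\xi\to0$), and then $\varepsilon\to0$. This shows that the competitive ratio is at least $2.275/1.17873>1.93$. ∎

## 5 From a Single Item to the Line

In *aggregation on a line*, each request has a position in $(0,\infty)$ instead of an item. A service of length $y$ costs $y$ and serves all pending requests at positions at most $y$. Waiting costs are as before.

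We cut the line into random geometric classes and treat each class as a single item. The clock of a class is tuned to the left end of the class, although its services extend to the right end.

### 5.1 Algorithm definition

Let $\beta=1/(e^{1/e}-1)$, so that
$$\ln(1+1/\beta)=1/e\qquad\text{and}\qquad1+\beta=\frac1{1-e^{-1/e}}.$$

**Algorithm 2.** Choose $\psi$ and $\theta$ independently and uniformly from $(0,1]$. For $k\in\mathbb Z$, let $\ell_k=e^{k+\psi}$. *Class $k$* consists of the requests with positions in $(\ell_k,\ell_{k+1}]$.

Each class has a clock $Y_k$, initially zero. The *age* of a request $r$ of class $k$ is $g_r(t)=Y_k(t)-Y_k(a_r)$. The request is *active* from its arrival until the time $e_r$ at which its age reaches 1. The clock evolves according to
$$\ell_{k+1}\,dY_k=\sum_{r\text{ active in class }k}(\beta+g_r)\,dh_r.\tag{8}$$
Whenever $Y_k$ first reaches one of the values $\theta,\theta+1,\dots$, perform a service of length $\ell_{k+1}$.

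### 5.2 Analysis

**Correctness.** Between changes of the active set, (8) is a linear equation for $Y_k$, and it has a unique continuous solution. This solution does not depend on $\theta$. Each $e_r$ is finite, because $\beta>0$ and $h_r$ is unbounded. The clock advances by 1 during $[a_r,e_r]$, so $r$ is served by time $e_r$.

**Bounding the cost.** We first express the cost in terms of the values $h_r(e_r)$, and then bound these values within a star.

**Lemma 12.** *For fixed $\psi$, the expected cost of Algorithm 2 is at most $(1+\beta)\sum_rh_r(e_r)$.*

*Proof.* The expected number of services of class $k$ equals the final value of $Y_k$. By (8), the expected service cost over all classes is
$$\sum_r\int_{a_r}^{e_r}(\beta+g_r)\,dh_r.$$
At a time $t\in[a_r,e_r]$, the request $r$ is pending with probability at most $1-g_r(t)$. Its expected waiting cost is thus at most $\int_{a_r}^{e_r}(1-g_r)\,dh_r$. Adding the two bounds proves the lemma. ∎

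**Lemma 13.** *Fix $\psi$, and let $Q$ be a set of requests of class $k$ that arrive by time $s$. Then*
$$\sum_{r\in Q}h_r(e_r)\le\ell_k+\sum_{r\in Q}h_r(s).$$

*Proof.* For $t\ge s$, let $g(t)=Y_k(t)-Y_k(s)$. Every $r\in Q$ has $g_r(t)\ge g(t)$, so no request of $Q$ is active once $g$ reaches 1. By (8),
$$\sum_{r\in Q\text{ active}}dh_r\le\frac{\ell_{k+1}\,dg}{\beta+g}.$$
Integrating from time $s$ on, we obtain
$$\sum_{r\in Q}\bigl(h_r(e_r)-h_r(s)\bigr)^+\le\ell_{k+1}\int_0^1\frac{dz}{\beta+z}=\ell_{k+1}\ln(1+1/\beta)=\ell_k.\qquad∎$$

**Competitive ratio.** It remains to average over the choice of the classes.

*Proof of Theorem 3.* Consider a star of the optimal solution: a service of length $y$ at time $s$ that serves a set $Q$ of requests. The set $Q$ meets class $k$ only if $\ell_k<y$. Moreover,
$$\mathbb E_\psi\Bigl[\sum_{k:\ \ell_k<y}\ell_k\Bigr]=\int_{-\infty}^{\ln y}e^z\,dz=y.$$
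Applying Lemma 13 to each class gives
$$\mathbb E_\psi\Bigl[\sum_{r\in Q}h_r(e_r)\Bigr]\le y+\sum_{r\in Q}h_r(s),$$
and the right-hand side is the cost of the star. Summing over all stars and using Lemma 12, we conclude that the expected cost of Algorithm 2 is at most $1+\beta<3.249$ times the optimal cost. ∎
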